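\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\P{{\mathbf P}}
\def\one{{\mathbf 1}}
\def\Lam{\Lambda}
\def\muL{\mu^{\rm L}}
\def\muR{\mu^{\rm R}}
\def\muS{\mu^{\rm S}}
\def\mub{\mu^{\bullet}}
\def\OmegaL{\Omega^{\rm L}}
\def\OmegaR{\Omega^{\rm R}}
\def\OmegaS{\Omega^{\rm S}}
\def\Omegab{\Omega^{\bullet}}
\def\eps{\varepsilon}
\def\cS{{\mathcal S}}

\begin{document}

\title{A Short Proof of the Limit Theorem\\ for Ladder Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Abelian sandpile on the product of a finite connected
graph $G$ with a long interval. J\'arai and Lyons proved that the weak
limit points of its stationary measures are exactly the mixtures of two
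ergodic measures, which are distinct when $|G| \ge 2$. We give a short
proof of this theorem, with an explicit error bound. The weights in the
mixture come from an exact identity: the probability that a fire started
at one end burns a given site is a linear function of the position of
that site. We also recover the classification of the measures of maximum
entropy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Abelian sandpile goes back to the work of Bak, Tang and Wiesenfeld
\cite{BTW87} on self-organized criticality. Its theory on finite graphs
is due to Dhar \cite{Dhar90}, who showed that the stationary measure is
uniform on the recurrent configurations, and introduced the burning test
for recognizing them. Accounts with full proofs are given in
\cite{HLMPPW08,Jarai18}.

On an infinite graph, one first asks whether the stationary measures of
finite subgraphs converge. They do on $\Z^d$ \cite{AJ04}, and whenever
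every tree of the wired uniform spanning forest has one end \cite{JW14}.
J\'arai and Lyons \cite{JL07} found that the ladders $G \times \Z$, with
$G$ finite and connected and $|G| \ge 2$, behave differently. The limit
points fill the segment between two ergodic measures $\muL$ and $\muR$,
and the position of the origin in the finite ladder decides which point
is seen. Later, Gamlin \cite{Gamlin16} bounded the influence of a boundary
configuration on cylinder probabilities for ladders, and Eckmann,
Nagnibeda and Perriard \cite{ENP23} studied avalanches when $G$ is a cycle.

In this paper we give a short proof of the theorem of J\'arai and Lyons,
which is Theorem \ref{thm:main} in Section \ref{ssec:limits}. The original
proof begins with strict inequalities between the entropies of four
families of configurations. It constructs $\muL$ and $\muR$ by generating
functions and the Renewal Theorem. It then shows that the left- and
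right-burnable parts of a configuration have neither a long gap nor a long
overlap. Finally, in each of these two cases, it uses a reflection and
exchangeability to show that the place where they meet is nearly uniform.

We replace these steps by two observations. The first is that burning from
the left end alone is the same as the avalanche caused by adding a grain
to each site at that end. Stationarity then forces the probability that a
site burns to be harmonic, and hence linear along the ladder
(Lemma \ref{lem:linear}). This is an instance of Dhar's computation of
expected numbers of topplings \cite{Dhar90}, and it gives the weights
directly. The second is that two independent left-burnable configurations
can trade the pieces lying between common maximal rungs. This gives the
existence and the ergodicity of $\muL$ together (Lemma \ref{lem:swap}).
Such exchanges were used by van den Berg \cite{vdB93} for Gibbs measures.
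No growth rate has to be estimated at any point of the proof.

From \cite{JL07} we keep the definitions and the idea of cutting a
configuration at a maximal rung, but we assume none of its results.
The only facts about sandpiles that we quote are (F1) and (F2) in
Section \ref{sec:model}. Section \ref{sec:entropy}, which is not needed
for Theorem \ref{thm:main}, deduces the companion result of \cite{JL07}
on measures of maximum entropy.

\section{The model}
\label{sec:model}

Fix a finite connected graph $G$. Let $\Lam := G \times \Z$ be the product
graph, let $d(v)$ be the degree of a site $v$ in $\Lam$, and put
$\Lam_{n,m} := G \times \{n,\dots,m\}$. We call $G \times \{j\}$
\emph{rung} $j$.

A configuration $\eta$ of positive integer heights on $\Lam_{n,m}$ is
\emph{stable} if $\eta(v) \le d(v)$ for all $v$. A site with
$\eta(v) > d(v)$ \emph{topples} by sending one grain to each neighbour,
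and grains that leave $\Lam_{n,m}$ are lost. Toppling each site of a set
$B$ once therefore subtracts $\Delta \one_B$ from $\eta$, where
\[
  \Delta f(v) := d(v) f(v) - \sum_{v' \in \Lam_{n,m},\ v' \sim v} f(v'),
  \qquad v \in \Lam_{n,m}.
\]
Let $\Omega_{n,m}$ be the set of recurrent configurations and $\mu_{n,m}$
the stationary measure.

A \emph{fire} on a stable configuration $\eta$ starts with some sites
outside $\Lam_{n,m}$ declared burnt; the other outside sites never burn.
It then applies the following rule for as long as possible:
\[
  \text{burn $v \in \Lam_{n,m}$ if $\eta(v)$ exceeds the number of its
  unburnt neighbours in $\Lam$.}
\]
A site that is allowed to burn remains so when other sites burn. Hence the
final burnt set does not depend on the order, and it can only grow if
heights are raised. The \emph{left fire} starts from rung $n-1$, the
\emph{right fire} from rung $m+1$, and the \emph{two-sided fire} from both.

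We use two standard facts \cite{Dhar90,HLMPPW08}.
\begin{itemize}
\item[(F1)] The result of stabilization does not depend on the order of
  topplings. Adding a grain at a given site and stabilizing permutes
  $\Omega_{n,m}$, and $\mu_{n,m}$ is uniform on $\Omega_{n,m}$.
\item[(F2)] A stable configuration is recurrent if and only if the
  two-sided fire burns all of $\Lam_{n,m}$.
\end{itemize}

We read a stable configuration as a word in the alphabet $\cS$ of stable
configurations on one rung, and set $q := 1/|\cS|$. The letter in which
every site $v$ has height $d(v)$ is denoted $M$, and a rung carrying it is
called \emph{maximal}.

\section{Structure of recurrent configurations}
\label{sec:recurrent}

\subsection{Burning from one end}
\label{ssec:burning}

\begin{defn}
\label{defn:burnable}
The left fire \emph{crosses} a word if it burns at least one site of the
last rung. A word is \emph{left-burnable} if it is recurrent and the left
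fire crosses it. The corresponding notions for the right fire are defined
by reflection. The empty word counts as recurrent and as crossed by both
fires.
\end{defn}

This agrees with \cite[Definition 1]{JL07}. The procedure given there runs
the left fire until a site of the last rung burns, continues as the
two-sided fire, and requires every site to burn. By (F2), it succeeds
exactly for the words in Definition \ref{defn:burnable}.

Let $\OmegaL_{n,m}$ and $\OmegaR_{n,m}$ be the sets of left- and
right-burnable words on $\Lam_{n,m}$, and let $\OmegaS_{n,m}$ be their
intersection. The symbol $\bullet$ stands for any one of L, R and S, and
$\mub_{n,m}$ is the uniform measure on $\Omegab_{n,m}$.

We first record how a fire passes a maximal rung. Part (c) is the renewal
property found in \cite{JL07}.

\begin{lemma}
\label{lem:cut}
Let $\eta = uMw$, where $u$ and $w$ are words, possibly empty.
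\begin{itemize}
\item[(a)] If the left fire does not cross $u$, then the left fires on
  $\eta$ and on $u$ burn the same sites. If it does, then the left fire
  on $\eta$ burns the whole displayed rung $M$, acts on $u$ as the
  two-sided fire, and acts on $w$ as the left fire.
\item[(b)] $\eta$ is recurrent if and only if $u$ and $w$ are both
  recurrent and, in addition, $u$ is left-burnable or $w$ is
  right-burnable.
\item[(c)] $\eta$ is left-burnable if and only if $u$ and $w$ both are.
  The same holds for right-burnability.
\end{itemize}
\end{lemma}

\begin{proof}
No site can burn before one of its neighbours has burnt, and for a site of
maximal height one burnt neighbour is enough. Since $G$ is connected, the
displayed rung is untouched until a site adjacent to it is burnt, and then
it burns completely. This gives (a). In the same way, the two-sided fire
burns the displayed rung exactly when the left fire crosses $u$ or the
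right fire crosses $w$, and it then acts as the two-sided fire on both $u$
and $w$. This gives (b). By (a), the left fire crosses $\eta$ if and only
if it crosses both $u$ and $w$, so (c) follows from (b).
\end{proof}

\begin{lemma}
\label{lem:many}
Under $\mu_{n,m}$ or $\mub_{n,m}$, any rung is maximal with conditional
probability at least $q$, given all the other rungs.
\end{lemma}

\begin{proof}
The conditional law is uniform on a non-empty subset of $\cS$. This subset
contains $M$, because raising heights can only enlarge a fire.
\end{proof}

The next identity is the main step. Let $B = B(\eta) \subset \Lam_{n,m}$
be the set of sites burnt by the left fire.

\begin{lemma}
\label{lem:linear}
For every site $v$ in rung $j$, where $n \le j \le m$,
\[
  \mu_{n,m}(v \in B) = p_j := \frac{m+1-j}{m-n+2}.
\]
\end{lemma}

\begin{proof}
Add one grain to each site of rung $n$, as if the sites of rung $n-1$ had
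each toppled once, and stabilize. No site topples twice: the first to do
so would have lost $d(v)$ grains and received at most $d(v)$, and so would
be stable. An untoppled site $v$ with $i$ toppled neighbours is unstable
exactly when $\eta(v) > d(v) - i$, which is the burning rule. Thus the
sites that topple are those of $B$, and the final configuration is
\[
  \eta' = \eta + \one_{\Lam_{n,n}} - \Delta \one_B .
\]
If $\eta$ has law $\mu_{n,m}$, then so does $\eta'$, by (F1). Taking
expectations shows that $f(v) := \mu_{n,m}(v \in B)$ satisfies
$\Delta f = \one_{\Lam_{n,n}}$. Equivalently, $f$ is harmonic on
$\Lam_{n,m}$ when extended by $1$ on rung $n-1$ and by $0$ on rung $m+1$.
The function $(x,j) \mapsto p_j$ is harmonic with the same boundary
values, so the two agree by the maximum principle.
\end{proof}

\subsection{Weak limits}
\label{ssec:limits}

\begin{lemma}
\label{lem:swap}
As $n \to -\infty$ and $m \to \infty$, the measures $\mub_{n,m}$ converge
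weakly to a shift-invariant ergodic measure $\mub$. If $E$ depends only on
the rungs in $[-k,k]$, and if $K > k$ and $[n,m] \supset [-K,K]$, then
\begin{equation}
\label{e:rate}
  |\mub_{n,m}(E) - \mub(E)| \le 2(1-q^2)^{K-k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $[n',m']$ also contain $[-K,K]$, and let $(\eta,\eta')$ be uniform on
$\Omegab_{n,m} \times \Omegab_{n',m'}$. Call $j \in [-K,K]$ \emph{shared}
if rung $j$ is maximal in both $\eta$ and $\eta'$. Let $D$ be the event
that each of $[-K,-k)$ and $(k,K]$ contains a shared position. By
Lemma \ref{lem:many}, a position is shared with probability at least
$q^2$, given both words at all other positions. Hence
$\P(D^c) \le 2(1-q^2)^{K-k}$.

On $D$, exchange the subwords of $\eta$ and $\eta'$ lying between the
first and the last shared positions. By Lemma \ref{lem:cut}(c), the new
pair is again in $\Omegab_{n,m} \times \Omegab_{n',m'}$. It has the same
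shared positions, so the exchange is an involution of $D$. Therefore, for
any event $F$ that depends only on the rungs in $[n,m] \setminus [-K,K]$,
\[
  \P(D,\ \eta \in E,\ \eta \in F) = \P(D,\ \eta' \in E,\ \eta \in F).
\]
Since $\eta$ and $\eta'$ are independent, it follows that
\begin{equation}
\label{e:swap}
  |\mub_{n,m}(E \cap F) - \mub_{n',m'}(E)\,\mub_{n,m}(F)|
  \le 2(1-q^2)^{K-k}.
\end{equation}
With $F$ the whole space, this is the Cauchy criterion, and it gives both
the limit and \eqref{e:rate}. The limit is shift-invariant because it does
not depend on how $-n$ and $m$ tend to infinity. Passing to the limit in
\eqref{e:swap} for a general cylinder event $F$ shows that $\mub$ is
mixing, and hence ergodic.
\end{proof}

The measures $\muL$ and $\muR$ are mirror images by construction. To tell
them apart we use a variant of an example from \cite{JL07}. We write
$\mub[w]$ for the probability of seeing the word $w$ at a given position.

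\begin{lemma}
\label{lem:distinct}
If $|G| \ge 2$, then $\muL \ne \muR$.
\end{lemma}

\begin{proof}
Under $\mub_{n,m}$, rungs $0$ and $\ell+1$ are both maximal with
probability at least $q^2$. Given this, the word between them is uniform
on $\Omegab_{1,\ell}$, by Lemma \ref{lem:cut}(c). So for some
$c^\bullet_\ell > 0$ and all words $w$ of length $\ell$,
\begin{equation}
\label{e:uniform}
  \mub[MwM] = c^\bullet_\ell \, \one\{w \in \Omegab_{1,\ell}\}.
\end{equation}
It thus suffices to find a word in $\OmegaL_{1,2} \setminus \OmegaR_{1,2}$.

Fix $y \in G$. In rung $1$, give $(y,1)$ its maximal height and every
other site one less than its maximal height. In rung $2$, give $(y,2)$
height $1$ and every other site its maximal height. The left fire burns
$(y,1)$, then all of rung $1$ since $G$ is connected, and then every
$(x,2)$ with $x \ne y$. The two-sided fire also burns $(y,2)$, so the word
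is left-burnable. The right fire burns the sites $(x,2)$ with $x \ne y$
and then stops, so the word is not right-burnable.
\end{proof}

\begin{theorem}[J\'arai and Lyons]
\label{thm:main}
If $-n, m \to \infty$ and $-n/(m-n) \to \rho \in [0,1]$, then
\[
  \mu_{n,m} \to (1-\rho)\,\muL + \rho\,\muR \quad \text{weakly}.
\]
Hence the weak limit points of $\mu_{n,m}$ as $-n,m \to \infty$ are
exactly the convex combinations of the ergodic measures $\muL$ and $\muR$,
and these two are distinct when $|G| \ge 2$.
\end{theorem}

\begin{proof}
We cut the configuration at the maximal rungs on either side of the place
where the left fire stops. Write $\P := \mu_{n,m}$. Let $\sigma$ be the
position of the last maximal rung that the left fire burns ($n-1$ if there
is none), and $\tau$ that of the first maximal rung that it does not burn
($m+1$ if there is none). By Lemma \ref{lem:cut}(a) and (b), we have
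$\sigma < \tau$ and $\Lam_{n,\sigma} \subset B \subset \Lam_{n,\tau-1}$.
Lemma \ref{lem:linear} therefore gives
\begin{equation}
\label{e:sandwich}
  \P(\sigma \ge j) \le p_j \le \P(\tau > j), \qquad n \le j \le m.
\end{equation}

Consider a word $\eta = uMw$ with the displayed rung at $j \in [n,m]$.
Again by Lemma \ref{lem:cut}(a) and (b):
\begin{itemize}
\item $\eta$ is recurrent with $\sigma = j$ if and only if $u$ is
  left-burnable, $w$ is recurrent, and the left fire on $w$ burns no
  maximal rung of $w$;
\item $\eta$ is recurrent with $\tau = j$ if and only if $w$ is
  right-burnable, $u$ is recurrent, and the left fire on $u$ burns every
  maximal rung of $u$ but does not cross $u$.
\end{itemize}
In each case the conditions on $u$ and on $w$ are separate. Since $\P$ is
uniform,
\begin{equation}
\label{e:conditional}
\begin{split}
  &\text{given $\sigma = j$, the word to the left of $j$ has law
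    $\muL_{n,j-1}$;}\\
  &\text{given $\tau = j$, the word to the right of $j$ has law
    $\muR_{j+1,m}$.}
\end{split}
\end{equation}

Let $E$ depend only on the rungs in $[-k,k]$. Take $K > k$, assume that
$[n,m] \supset [-2K,2K]$, and put
\[
  \delta := (1-q^2)^{K-k}, \qquad \eps := \frac{2K}{m-n+2} + \delta .
\]
By Lemma \ref{lem:many}, the probability that none of $K$ given rungs is
maximal is at most $(1-q)^K \le \delta$. If $\tau > 2K$ and there is a
maximal rung in $(K,2K]$, then $\sigma > K$. If $\sigma < -2K$ and there
is a maximal rung in $[-2K,-K)$, then $\tau < -K$. So \eqref{e:sandwich}
yields
\begin{align*}
  \P(\sigma > K) &\ge p_{2K} - \delta = p_0 - \eps, \\
  \P(\tau < -K) &\ge 1 - p_{-2K} - \delta = 1 - p_0 - \eps .
\end{align*}
These two events are disjoint. By \eqref{e:conditional} and
\eqref{e:rate},
\begin{align*}
  \P(E)
  &\ge \P(\sigma > K)\,\muL(E) + \P(\tau < -K)\,\muR(E) - 2\delta \\
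  &\ge p_0\,\muL(E) + (1-p_0)\,\muR(E) - 2\eps - 2\delta .
\end{align*}
The same inequality holds for $E^c$, and so
\begin{equation}
\label{e:final}
  \big| \mu_{n,m}(E) - p_0\,\muL(E) - (1-p_0)\,\muR(E) \big|
  \le \frac{4K}{m-n+2} + 4(1-q^2)^{K-k}.
\end{equation}
Let $-n,m \to \infty$, so that $p_0 = (m+1)/(m-n+2) \to 1-\rho$, and then
let $K \to \infty$. This proves the convergence.

Every $\rho \in [0,1]$ arises from some sequence of intervals, and every
sequence has a subsequence along which $-n/(m-n)$ converges. With
Lemmas \ref{lem:swap} and \ref{lem:distinct}, this gives the remaining
assertions.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 11]{JL07}, $\rho$ has the same
meaning as here, but the two weights are printed in the opposite order.
This is a slip in the last step of that proof: a uniform point of $[n,m]$
lies to the right of the origin with probability $m/(m-n)$, rather than
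$-n/(m-n)$. The set of limit points is not affected.
\end{remark}

\section{Measures of maximum entropy}
\label{sec:entropy}

Let $\Omega$, $\OmegaL$ and $\OmegaR$ consist of the sequences in
$\cS^{\Z}$ whose finite subwords are all recurrent, all left-burnable and
all right-burnable, respectively. Put $\OmegaS := \OmegaL \cap \OmegaR$.
Left- and right-burnability pass to subwords: raise the rungs adjacent to
the subword to $M$, and apply Lemma \ref{lem:cut}(c). In particular,
$\mub(\Omegab) = 1$.

For a shift-invariant probability measure $\nu$, let $H_\ell(\nu)$ be the
Shannon entropy of $\ell$ consecutive rungs. We use three standard facts
\cite{Walters82}. The entropy $h(\nu)$ is both the limit and the infimum
of $H_\ell(\nu)/\ell$. It is the average of the entropies of the ergodic
components of $\nu$. If $\nu$ is absolutely continuous with respect to an
ergodic measure, then the two are equal.

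\begin{theorem}[J\'arai and Lyons]
\label{thm:entropy}
An ergodic measure on $\Omega$ has maximum entropy if and only if it is
$\muL$ or $\muR$. Among the reflection-invariant ergodic measures on
$\Omega$, the entropy is maximized by $\muS$ alone.
\end{theorem}

\begin{proof}
We first show, following an idea of \cite{JL07}, that an ergodic measure
on $\Omega$ is carried by $\OmegaL$ or by $\OmegaR$. If not, then by the
ergodic theorem, almost surely some rung has a word that is not
left-burnable somewhere to its left, and a word that is not right-burnable
somewhere to its right. Raising that rung to $M$ gives a recurrent word
$uMw$ with $u$ not left-burnable and $w$ not right-burnable. This
contradicts Lemma \ref{lem:cut}(b). It follows also that a
reflection-invariant ergodic measure is carried by $\OmegaS$. Now
$h(\muL) = h(\muR)$ by reflection, and $\muS$ is reflection-invariant. So
it suffices to prove that $\mu := \mub$ is the only invariant measure on
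$\Omegab$ with entropy at least $h := h(\mu)$.

For this we use the argument of Adler and Weiss \cite{AW70}. Let
$a_\ell := |\Omegab_{1,\ell}|$. Lemma \ref{lem:many} gives
$q^2 \mu[w] \le \mu[MwM] \le \mu[w]$. By \eqref{e:uniform}, the numbers
$\mu[w]$, $w \in \Omegab_{1,\ell}$, are thus within a factor $q^{-2}$ of
each other. They sum to $1$, so
\begin{equation}
\label{e:gibbs}
  q^2 \le a_\ell\,\mu[w] \le q^{-2}, \qquad w \in \Omegab_{1,\ell}.
\end{equation}
Hence $h = \lim \ell^{-1} \log a_\ell$. Counting words of the form
$w_1 M \cdots w_j M$ gives $a_{j(\ell+1)} \ge a_\ell^{\,j}$, and letting
$j \to \infty$ we get $\log a_\ell \le (\ell+1)h$.

Suppose that $\nu$ is invariant on $\Omegab$ and $h(\nu) \ge h$. For any
non-empty $A \subset \Omegab_{1,\ell}$,
\[
  \log a_\ell - h \le \ell h \le H_\ell(\nu)
  \le \log 2 + \nu(A) \log |A| + \big(1-\nu(A)\big) \log a_\ell .
\]
Since $a_\ell/|A| \ge q^2/\mu(A)$ by \eqref{e:gibbs}, this implies
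\[
  \nu(A) \log \frac{q^2}{\mu(A)} \le h + \log 2 .
\]
By shift invariance, $\nu(A_i) \to 0$ for any cylinder events $A_i$ with
$\mu(A_i) \to 0$. Every Borel set can be approximated by cylinder events
in $(\mu+\nu)$-measure, so $\nu$ is absolutely continuous with respect to
$\mu$. As $\mu$ is ergodic, $\nu = \mu$.
\end{proof}

\end{document}
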